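\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\tin}{\mathsf{tree}\textnormal{-}\alpha}
\newcommand{\OO}{\mathcal{O}}

\title{Computing Tree Decompositions with Small Independence Number:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph has tree-independence number at most $k$ if it has a tree decomposition in which no bag contains $k+1$ pairwise non-adjacent vertices. Dallard, Fomin, Golovach, Korhonen, and Milani\v{c} [ICALP 2024] showed that, for such a graph on $n$ vertices, a tree decomposition with independence number at most $8k$ can be found in time $2^{\OO(k^2)}n^{\OO(k)}$. Their algorithm uses iterative compression and two phases of recursive branching to reach a problem that is solved by linear programming.

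We give a short, self-contained proof of their theorem. A greedy vertex ordering replaces iterative compression, and a local search for an independent set replaces the branching. One more family of linear inequalities then improves the bound from $8k$ to $6k$, with the same bound on the running time.
\end{abstract}

\section{Introduction}

Dynamic programming over a tree decomposition is efficient when a solution can meet a bag in only a few ways. If the solution is an independent set, the bags need not be small for this to happen: it is enough that they contain no large independent set. This led Yolov~\cite{Yolov} and, independently, Dallard, Milani\v{c}, and \v{S}torgel~\cite{DMS} to the \emph{tree-independence number} $\tin(G)$. It is the least $k$ such that $G$ has a tree decomposition in which every bag induces a subgraph with independence number at most $k$. To use this parameter in algorithms, one first has to find a good decomposition.

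\paragraph{Our results.}
We give a simpler proof of the main theorem of Dallard, Fomin, Golovach, Korhonen, and Milani\v{c}.

\begin{theorem}[Dallard et al.~\cite{DFGKM}]\label{thm:main}
Given an $n$-vertex graph $G$ and an integer $k$, one can in time $2^{\OO(k^2)}n^{\OO(k)}$ either compute a tree decomposition of $G$ with independence number at most $8k$ or correctly report that $\tin(G)>k$.
\end{theorem}

The algorithm is deterministic. The only outside facts in the proof are the Helly property of subtrees of a tree and the polynomial-time solvability of linear programs. A few additional lines give a better ratio.

\begin{theorem}\label{thm:six}
Theorem~\ref{thm:main} remains true with $6k$ in place of $8k$.
\end{theorem}

\paragraph{Previous work and applications.}
The first approximation algorithm is due to Yolov~\cite{Yolov}. It achieves independence number $\OO(k^3)$ in time $n^{\OO(k^3)}$. Along with Theorem~\ref{thm:main}, Dallard et al.~\cite{DFGKM} proved lower bounds, which we do not revisit. In particular, under Gap-ETH the exponent of $n$ cannot be reduced to $o(k)$, and testing $\tin(G)\le k$ is \textsf{NP}-complete for each fixed $k\ge4$. We know of no other proof of Theorem~\ref{thm:main} and of no earlier improvement of its ratio; see~\cite{MRS} for a recent account. In related work on separators with small independence number, Chudnovsky, E~S, and Lokshtanov~\cite{CEL} combine containers with linear programming in the polylogarithmic regime, and Chudnovsky and Maier~\cite{CM} find separators with independence number at most two in polynomial time.

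Theorem~\ref{thm:main} supplies the decomposition required by the $n^{\OO(k)}$-time algorithms for \textsc{Maximum Weight Independent Set}~\cite{DMS} and for a broad family of induced subgraph problems~\cite{LPR}. Through a reduction of Yolov~\cite{Yolov}, it also approximates the minor-matching hypertree-width of graphs, now usually called induced matching treewidth. Theorem~\ref{thm:six} can be used in the same ways.

\medskip
Section~\ref{sec:overview} outlines the argument and explains which parts come from earlier work. Section~\ref{sec:prelim} fixes notation. Theorems~\ref{thm:main} and~\ref{thm:six} are proved in Sections~\ref{sec:eight} and~\ref{sec:six}, and Section~\ref{sec:concl} states two open problems.

\section{Overview}\label{sec:overview}

\paragraph{Outline of the algorithm.}
As usual, the main task is to split a given set $W$ evenly by a separator with small independence number. If $\tin(G)\le k$, then some bag $S$ of an optimal decomposition does this, with three sides $C_1,C_2,C_3$. The set $S$ may be too large to guess. We guess instead a set $R\supseteq S\cup W$ and a partition $(R_1,R_2,R_3)$ of $R$ with $R_i\subseteq C_i\cup S$. Each vertex of $R$ then either belongs to $S$ or lies on a known side. What remains is a vertex cover problem, and rounding a linear program solves it within a factor of two.

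Two observations keep the number of guesses small. First, a greedy elimination of vertices yields $n$ sets, each with independence number at most $k$, such that at most $k$ of them cover $S$. This gives $R$, with $\alpha(R)=\OO(k^2)$. Second, let $I$ be a locally optimal independent set in $R$. Since $S$ contains at most $k$ vertices of $I$, the set $R\cap C_i$ is dominated by $I\cap C_i$ together with at most $k$ further vertices of $C_i$. Each side is therefore described by a subset of $I$ and at most $k$ other vertices.

\paragraph{Comparison to the algorithm of Dallard et al.}
We keep from~\cite{DFGKM} the plan of confining a three-way separator to a set with independence number $\OO(k^2)$, determining sides, and rounding. The linear program in Lemma~\ref{lem:lp} and its rounding are theirs. The simplification lies in three places.
\begin{itemize}
\item In~\cite{DFGKM}, the set $R$ is a union of bags of an approximate decomposition. This requires an inductive covering lemma, and iterative compression to provide the decomposition. Lemma~\ref{lem:cover} obtains $R$ directly from the graph.
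\item In~\cite{DFGKM}, sides are determined by an auxiliary problem with terminals and partial solutions. It is solved by two phases of branching, each with its own analysis. The exchange argument of Lemma~\ref{lem:local} replaces all of this.
\item In~\cite{DFGKM}, balance is enforced through undeletable terminals, and the size of the final recursion needs a separate counting argument. Here balance follows from $R_i\subseteq C_i\cup S$. Moreover, every recursive call places a new vertex in a bag, so there are at most $n$ calls.
\end{itemize}

The tools themselves are classical. The elimination orderings we use, and greedy independent sets along them, were studied by Akcoglu et al.~\cite{AADK} and by Ye and Borodin~\cite{YB}. It is known that such an ordering exists when $\tin(G)\le k$; see~\cite[Lemma~2.2]{Blazej}. Local search by exchanges of bounded size is familiar from set packing~\cite{HS}. Lemma~\ref{lem:balance} is a version of the balanced separator lemma of Robertson and Seymour~\cite{RS2}, proved by the usual bramble argument~\cite{ST}. The final recursion is also due to Robertson and Seymour~\cite{RS13}; we follow the form in~\cite[Section~7.6.2]{book}. Our contribution is to show that the ordering and the local search suffice to set up the linear program, and to add the inequalities of Section~\ref{sec:six}.

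\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ and $k$ are the input graph and integer, and $n=|V(G)|$. We assume $n\ge2$ and $k\ge1$, as the other cases are trivial. For $A\subseteq V(G)$, the set $N[A]$ consists of $A$ and all neighbors of its vertices, and $N(A)=N[A]\setminus A$. Neighborhoods are taken in $G$ unless a subscript says otherwise.

We write $\alpha(A)$ for the largest size of an independent subset of $A$. For $\ell=\OO(k)$, the condition $\alpha(A)\le\ell$ can be tested by brute force in time $n^{\OO(k)}$. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them. We have $\alpha(A\cup B)\le\alpha(A)+\alpha(B)$, with equality when $A$ and $B$ are anticomplete. Parts of a partition may be empty, and we identify components with their vertex sets.

A \emph{tree decomposition} $(T,\beta)$ of $G$ consists of a tree $T$ and a \emph{bag} $\beta(t)\subseteq V(G)$ for each node $t$, subject to two conditions. For each vertex $v$, the nodes whose bags contain $v$ form a nonempty subtree $T_v$. For each edge $uv$, the subtrees $T_u$ and $T_v$ intersect. It follows that $T_K=\bigcup_{v\in K}T_v$ is a subtree whenever $G[K]$ is connected. The \emph{independence number} of the decomposition is $\max_t\alpha(\beta(t))$.

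We use two standard facts. Pairwise intersecting subtrees of a finite tree have a common node (the \emph{Helly property}; see~\cite{Golumbic}). Given a system of linear inequalities with rational coefficients, one can in polynomial time find a solution or decide that there is none~\cite{Khachiyan}.

\section{A simple 8-approximation algorithm}\label{sec:eight}

\subsection{Locating and approximating a separator}

The first lemma provides a set that contains the unknown separator.

\begin{lemma}\label{lem:cover}
In time $n^{\OO(k)}$ one can either conclude that $\tin(G)>k$ or compute sets $B_v$, for $v\in V(G)$, such that $\alpha(B_v)\le k$ and every $S\subseteq V(G)$ with $\alpha(S)\le k$ is covered by at most $k$ of these sets.
\end{lemma}

\begin{proof}
Start with $H=G$. While $H$ is nonempty, find a vertex $v$ of $H$ with $\alpha(N_H[v])\le k$, put $B_v=N_H[v]$, and delete $v$ from $H$. If there is no such vertex, report that $\tin(G)>k$.

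To justify this report, root a tree decomposition of $G$ with independence number at most $k$. Choose $v\in V(H)$ so that the highest node $t$ of $T_v$ is as deep as possible. For every neighbor $u$ of $v$ in $H$, the subtree $T_u$ meets $T_v$ and reaches at least as high, so it contains $t$. Thus $N_H[v]\subseteq\beta(t)$, and $v$ is a valid choice.

Now let $\alpha(S)\le k$. Scan $S$ in the order of deletion, selecting each vertex that has no previously selected neighbor. The selected vertices are independent, so there are at most $k$ of them. Every vertex of $S$ is either a selected vertex $v$ or a later neighbor of a selected vertex $v$. In both cases it lies in $B_v$.
\end{proof}

The second lemma gives a short description of each side of the separator.

\begin{lemma}\label{lem:local}
Given $R\subseteq V(G)$, one can in time $n^{\OO(k)}$ compute an independent set $I\subseteq R$ with the following property. For every $C\subseteq V(G)$ with $\alpha(N(C))\le k$, there is a set $D\subseteq R$ such that
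\[
|D\setminus I|\le k\qquad\text{and}\qquad R\cap C\subseteq N[D]\subseteq N[C].
\]
\end{lemma}

\begin{proof}
Start with $I=\emptyset$. While some independent set $Y\subseteq R\setminus I$ has $|Y|=k+1$ and $|N(Y)\cap I|\le k$, replace $I$ by the larger independent set $(I\setminus N(Y))\cup Y$. There are at most $n$ such exchanges, and each search takes time $n^{\OO(k)}$.

Given $C$, extend $I\cap C$ to an inclusion-maximal independent subset $D$ of $R\cap C$. Then $R\cap C\subseteq N[D]\subseteq N[C]$. A vertex of $I$ with a neighbor in $D$ cannot lie in $C$, since $I\cap C\subseteq D$ and $D$ is independent. So it lies in $I\cap N(C)$, which has at most $k$ elements. Any $k+1$ vertices of $D\setminus I$ would therefore allow another exchange. Hence $|D\setminus I|\le k$.
\end{proof}

The third lemma is the rounding step of~\cite{DFGKM}, stated without terminals. Let $(R_1,R_2,R_3)$ be a partition of a set $R\subseteq V(G)$. A set $X\subseteq R$ \emph{splits} this partition if every component of $G\setminus X$ meets at most one of $R_1,R_2,R_3$.

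\begin{lemma}\label{lem:lp}
Given a partition $(R_1,R_2,R_3)$ of $R\subseteq V(G)$, one can in time $n^{\OO(k)}$ either find a set $X\subseteq R$ with $\alpha(X)\le2k$ that splits it, or conclude that no set $S\subseteq R$ with $\alpha(S)\le k$ splits it.
\end{lemma}

\begin{proof}
Two vertices from different parts form a \emph{conflict} if they are joined by a path with no internal vertex in $R$. Cutting a path between different parts at its vertices in $R$ shows that it contains both vertices of some conflict. Hence a subset of $R$ splits the partition if and only if it meets every conflict. Consider the following system in the variables $x_v\in[0,1]$, $v\in R$:
\begin{align}
x_u+x_v&\ge1 &&\text{for every conflict }\{u,v\},\label{eq:conflict}\\
\textstyle\sum_{v\in J}x_v&\le k &&\text{for every independent }J\subseteq R\text{ with }|J|=2k+1.\label{eq:indep}
\end{align}
It can be constructed and solved in time $n^{\OO(k)}$. The indicator vector of a set $S$ as in the statement is a solution, so if the system is infeasible, there is no such set. Otherwise, take a solution $x$ and return $X=\{v\in R: x_v\ge1/2\}$. This set meets every conflict by~\eqref{eq:conflict}, and it contains no independent set of size $2k+1$ by~\eqref{eq:indep}.
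\end{proof}

\subsection{Finding balanced separators}

We first show that a balanced separator exists, and then use the three lemmas to approximate it.

\begin{lemma}\label{lem:balance}
If $\tin(G)\le k$ and $W\subseteq V(G)$, then $V(G)$ has a partition $(S,C_1,C_2,C_3)$ such that $\alpha(S)\le k$, the sets $C_i$ are pairwise anticomplete, and $\alpha(W\cap C_i)\le\alpha(W)/2$ for each $i$.
\end{lemma}

\begin{proof}
Call a set $A$ \emph{heavy} if $\alpha(W\cap A)>\alpha(W)/2$. No two heavy sets are anticomplete. Take a tree decomposition $(T,\beta)$ with independence number at most $k$, and suppose that $G\setminus\beta(t)$ has a heavy component $K_t$ for every node $t$. Any two of these components intersect or are joined by an edge, so the subtrees $T_{K_t}$ pairwise intersect. By the Helly property they share a node $s$. But then $K_s$ meets $\beta(s)$, a contradiction.

So there is a bag $S$ such that no component of $G\setminus S$ is heavy. Take these components as parts. While there are four distinct parts $A_1,\dots,A_4$, one of the anticomplete sets $A_1\cup A_2$ and $A_3\cup A_4$ is not heavy, and we merge that pair. We end with at most three parts, none of them heavy.
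\end{proof}

\begin{lemma}\label{lem:sep}
Given $W\subseteq V(G)$ with $\alpha(W)\le6k+1$, one can in time $2^{\OO(k^2)}n^{\OO(k)}$ either conclude that $\tin(G)>k$ or find a set $X$ with $\alpha(X)\le2k$ such that
\begin{equation}\label{eq:goal}
\alpha\bigl(X\cup(W\cap K)\bigr)\le6k\qquad\text{for every component $K$ of }G\setminus X.
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cover}, and stop if it reports that $\tin(G)>k$. For every $F\subseteq V(G)$ with $|F|\le k$, put $R=W\cup\bigcup_{v\in F}B_v$ and compute $I$ by Lemma~\ref{lem:local}. For every pair $D_1,D_2\subseteq R$ with $|D_1\setminus I|,|D_2\setminus I|\le k$, apply Lemma~\ref{lem:lp} to
\[
R_1=R\cap N[D_1],\qquad R_2=(R\cap N[D_2])\setminus R_1,\qquad R_3=R\setminus(R_1\cup R_2).
\]
Return any resulting set $X$ that satisfies~\eqref{eq:goal}. If there is none, report that $\tin(G)>k$.

There are at most $(n+1)^k$ sets $F$, and for each of them at most $4^{|I|}(n+1)^{2k}$ pairs $D_1,D_2$. Each pair is handled in time $n^{\OO(k)}$. As $|I|\le\alpha(R)\le k^2+6k+1$, the time bound follows.

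Suppose that $\tin(G)\le k$. We show that some choice succeeds. Take $(S,C_1,C_2,C_3)$ from Lemma~\ref{lem:balance}, so that $N(C_i)\subseteq S$ and $\alpha(W\cap C_i)\le\lfloor(6k+1)/2\rfloor=3k$. By Lemma~\ref{lem:cover}, some $F$ gives $S\subseteq R$. For this $F$, let $D_1$ and $D_2$ be the sets that Lemma~\ref{lem:local} provides for $C_1$ and $C_2$. Then $R_1\subseteq N[C_1]$, $R_2\subseteq N[C_2]$, and $R_3$ avoids $C_1\cup C_2$. Therefore
\begin{equation}\label{eq:sides}
R_i\subseteq C_i\cup S\qquad\text{for }i=1,2,3.
\end{equation}
In particular, $S$ splits $(R_1,R_2,R_3)$, so Lemma~\ref{lem:lp} returns a splitting set $X$ with $\alpha(X)\le2k$. Let $K$ be a component of $G\setminus X$. Since $W\subseteq R$, we have $W\cap K\subseteq R_i$ for some $i$. By~\eqref{eq:sides},
\[
\alpha\bigl(X\cup(W\cap K)\bigr)\le\alpha(X)+\alpha(S)+\alpha(W\cap C_i)\le2k+k+3k=6k.\qedhere
\]
\end{proof}

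\subsection{Building the decomposition}\label{sec:build}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We describe a recursive procedure whose input is a nonempty set $C\subseteq V(G)$ with $\alpha(N(C))\le6k$. Unless it finds that $\tin(G)>k$, it returns a rooted tree decomposition of $G[N[C]]$ with independence number at most $8k$ whose root bag contains $N(C)$. We call it with $C=V(G)$.

Choose $v\in C$ and apply Lemma~\ref{lem:sep}, in the whole graph $G$, to $W=N(C)\cup\{v\}$. If it reports that $\tin(G)>k$, stop. Otherwise it returns a set $X$. Let $Z=X\cap C$ if this set is nonempty, and let $Z=\{v\}$ if not. The root bag is $N(C)\cup Z$, and its independence number is at most $6k+2k$.

Let $C'$ be a component of $G[C\setminus Z]$. It avoids $X$, so it lies in a component $K$ of $G\setminus X$, and $N(C')\subseteq X\cup K$. Also $N(C')\subseteq N(C)\cup Z\subseteq X\cup W$. Thus $N(C')\subseteq X\cup(W\cap K)$, and~\eqref{eq:goal} gives $\alpha(N(C'))\le6k$. We recurse on every such $C'$ and make the returned roots children of our root.

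The result is a tree decomposition of $G[N[C]]$. Indeed, a vertex or edge that meets some $C'$ lies in $G[N[C']]$, and all others lie in the root bag. A vertex of $C'$ occurs only in the decomposition built for $C'$. A vertex of the root bag occurs in that decomposition only if it is in $N(C')$, and then it is in the root bag of that decomposition. So the nodes containing any given vertex form a subtree.

Since $Z\neq\emptyset$, induction bounds the number of calls by $1+\sum_{C'}|C'|\le|C|$. Lemma~\ref{lem:sep} is therefore applied at most $n$ times in total, which gives the running time.
\end{proof}

\section{A 6-approximation algorithm}\label{sec:six}

The last estimate in the proof of Lemma~\ref{lem:sep} pays for both $X$ and $S$. We avoid this by writing the desired bound into the linear program.

\begin{proof}[Proof of Theorem~\ref{thm:six}]
It suffices to prove Lemma~\ref{lem:sep} with $4k$ in place of $6k$, both in the assumption on $W$ and in~\eqref{eq:goal}. The procedure of Section~\ref{sec:build} then maintains $\alpha(N(C))\le4k$, and its bags have independence number at most $4k+2k$.

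Let $\alpha(W)\le4k+1$ and run the same algorithm, testing for the new bound. For each partition $(R_1,R_2,R_3)$ that it tries, put $W_i=W\cap R_i$ and add to \eqref{eq:conflict} and \eqref{eq:indep} the $n^{\OO(k)}$ inequalities
\begin{equation}\label{eq:extra}
|J\cap W_i|+2\sum_{v\in J\setminus W_i}x_v\le4k,
\end{equation}
one for each $i\in\{1,2,3\}$ and each independent $J\subseteq R$ with $|J|=4k+1$.

Suppose that $\tin(G)\le k$, and choose $(S,C_1,C_2,C_3)$, $F$, $D_1$, and $D_2$ as before. Now $\alpha(W\cap C_i)\le2k$, so~\eqref{eq:sides} gives $\alpha(W_i\cup S)\le3k$. For the indicator vector of $S$, the left side of~\eqref{eq:extra} equals
\[
|J\cap(W_i\cup S)|+|(J\cap S)\setminus W_i|\le3k+k.
\]
So the system is still feasible. As before, the rounded set $X$ splits the partition and has $\alpha(X)\le2k$. An independent set $J\subseteq X\cup W_i$ of size $4k+1$ would violate~\eqref{eq:extra}, since each of its vertices contributes at least $1$ to the left side. Hence $\alpha(X\cup W_i)\le4k$ for each $i$. For every component $K$ of $G\setminus X$, the set $W\cap K$ lies in some $W_i$, and so $\alpha(X\cup(W\cap K))\le4k$.
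\end{proof}

\section{Conclusion}\label{sec:concl}

A greedy ordering, a local search, and a linear program suffice to approximate the tree-independence number within a factor of $6$ in time $2^{\OO(k^2)}n^{\OO(k)}$. The factor $2^{\OO(k^2)}$ arises in only one place, the enumeration of subsets of $I$ in Lemma~\ref{lem:sep}. Can a constant ratio be achieved in time $n^{\OO(k)}$?

The best possible ratio is also open. Unless $\mathsf{P}=\mathsf{NP}$, no algorithm running in time $n^{f(k)}$ has ratio below $5/4$~\cite{DFGKM}. Where between $5/4$ and $6$ does the threshold lie?

\end{document}
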